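\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Gm}{\Gamma}
\newcommand{\gm}{\gamma}
\newcommand{\Og}{\Omega}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\St}{\tilde{S}}
\newcommand{\Lt}{\tilde{L}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\At}{\tilde{A}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\ot}{\tilde{o}}
\newcommand{\apt}{\tilde{\alpha}}
\newcommand{\iv}{^{-1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\title[Grafting and Schottky holonomy]{A short proof of the grafting theorem for Schottky holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

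\begin{abstract}
Let $\rho$ be an epimorphism from the fundamental group of a closed orientable surface of genus $g\geq 2$ onto a Schottky group $\Gm$ of rank $g$, with domain of discontinuity $\Og$. Baba proved that each complex projective structure with holonomy $\rho$ arises from $\Og/\Gm$ by a single $2\pi$-grafting along a multiloop. We give a short, self-contained proof. It takes place entirely on surfaces, and it does not use the connectedness of Hurwitz spaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed orientable surface $S$ of genus $g\geq 2$. By a theorem of Gallo, Kapovich and Marden \cite{GKM}, the holonomy representations of projective structures on $S$ are exactly the non-elementary homomorphisms $\pi_1(S)\to \mathrm{PSL}(2,\mathbb{C})$ that lift to $\mathrm{SL}(2,\mathbb{C})$. The holonomy does not determine the structure, and one would like to describe all structures that share a given holonomy (see \cite{Hubbard} and \cite[\S 12]{GKM}). The basic way to produce such structures is $2\pi$-grafting, which inserts projective cylinders along disjoint loops (\S\ref{grafting}). Goldman \cite{Goldman} showed that, for quasifuchsian holonomy, grafting the two uniformizable structures yields all the others.

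Let $\Gm$ be a Schottky group of rank $g$, classical or not, let $\Og\subset\rs$ be its domain of discontinuity, and let $\rho\colon\pi_1(S)\to\Gm$ be an epimorphism. The purpose of this paper is to give an elementary proof of the following counterpart of Goldman's theorem.

\medskip
\noindent{\bf Theorem \ref{main}} (Baba \cite{Baba}){\bf .}
{\it Let $C$ be a projective structure on $S$ with holonomy $\rho$. Then $C=\Gr_A(\Og/\Gm)$ for some marking of $\Og/\Gm$ with holonomy $\rho$ and some admissible multiloop $A$.}
\medskip

{\it Remark:} The marking and the multiloop are in general not unique (see \cite{Baba, Thompson}). Our proof takes advantage of this freedom.

The only earlier proof that we know of is the one in \cite{Baba}. It begins by pulling back meridian loops of $\Og/\Gm$, so as to cut $C$ into holed spheres. Most of the work then goes into improving this decomposition. A sequence of Stallings folds is realized by an embedding of one handlebody in another, and this embedding is controlled through a series of isotopies of $\overline{\mathbb{H}^3}$. The improved holed spheres are then identified with graftings by the theorem of Liu and Osserman \cite{LO} that pure-cycle Hurwitz spaces of genus zero are connected, whose proof uses limit linear series. We keep Baba's starting point, and we replace each of the two hard steps by a short extremal argument.

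{\it Outline of the proof of Theorem \ref{main}.}
A Schottky fundamental domain $R$ for $\Gm$ determines a multiloop on $S$, made of the essential preimages of $\partial R$ under the developing map (\S\ref{pullback}). We choose $R$ so that this multiloop has as few loops as possible. Its complement is then a single holed sphere $P$, since otherwise exchanging one curve would lower the number of loops (\S\ref{reduction}).

Capping off $P$ gives a branched covering of $\rs$, of some degree $d$. We join a base point of $R$ to the boundary loops by disjoint arcs, so that as many of them as possible lift, from one fixed sheet, to arcs ending on $\partial P$. Hurwitz moves show that all of them do. By the Riemann--Hurwitz formula, each of the other $d-1$ sheets then reaches exactly two boundary loops of $P$, and so it spans a grafting strip (\S\ref{strips}). The strips join up to form the grafting cylinders (\S\ref{proof}).

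{\it Sources of the ideas.}
The decomposition in \S\ref{pullback}, including its parity arguments, is Baba's. So are the ideas of folding its dual graph and of assembling the multiloop from arcs. We prove here everything that we need about them. Lemma \ref{fold} is a form of Whitehead's cut-vertex lemma \cite{Whitehead}, and its proof by inspecting the last Stallings fold \cite{Stallings} is taken from Heusener and Weidmann \cite{HW}; see also \cite{Wilton}. The exchange of curves in \S\ref{reduction} is a Whitehead move. Two elementary observations on products of cycles that we use in \S\ref{stars} appear in \cite[\S 4]{LO}, in the study of four branch points. In complex dynamics, grafting along an arc is called blowing up the arc \cite{PT}, and results related to Proposition \ref{bands} are proved for critically fixed maps in \cite{CGNPP, HP}. The contribution of this paper lies in the two extremal arguments, Proposition \ref{onepiece} and Lemma \ref{star}, and in reading off the grafting directly from them.

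\section{Conventions and terminology}

\begin{itemize}
\item Loops and arcs are embedded; paths need not be.
\item A loop on a surface is {\it essential} if it bounds no compact disk there.
\item A {\it multiloop} on a closed surface is a finite union of disjoint loops. It may be empty, and it may contain parallel loops.
\item Paths are composed from left to right, and monodromy acts on the right.
\end{itemize}

\section{Preliminaries}

\subsection{Projective structures}
Let $\St\to S$ be the covering that corresponds to $\ker\rho$, and identify its deck group with $\Gm$ by means of $\rho$. A projective structure $C$ on $S$ with holonomy $\rho$ is given by its {\it developing map}, a $\Gm$-equivariant local homeomorphism
\[ f\colon \St\to\rs .\]
We fix $C$ and $f$, and we give $\St$ the smooth structure and the orientation pulled back by $f$. A {\it marking of $\Og/\Gm$ with holonomy $\rho$} is a homeomorphism $S\to\Og/\Gm$ that lifts to a $\Gm$-equivariant homeomorphism $\St\to\Og$.

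\subsection{Schottky groups and cut systems}\label{schottky}
We use the following standard facts (see \cite{Maskit}). The group $\Gm$ is free of rank $g$, and its nontrivial elements are loxodromic. It acts freely and properly discontinuously on the connected open set $\Og$, and $\Og/\Gm$ is a closed surface of genus $g$. If $K\subset\Og$ is compact and $\epsilon>0$, then the spherical diameter of $\gm K$ is less than $\epsilon$ for all but finitely many $\gm\in\Gm$.

A {\it cut system} is a multiloop $M$ on $\Og/\Gm$ with connected complement, consisting of $g$ smooth loops that lift to loops in $\Og$. The Jordan curves that define $\Gm$ give a cut system after smoothing.

Let $\Mt\subset\Og$ be the preimage of a cut system $M$, and call the closures of the components of $\Og\sm\Mt$ {\it tiles}. The complement of $M$ is a sphere with $2g$ holes. Its fundamental group is generated by loops around the holes, so it lifts homeomorphically to $\Og$. Thus $\Gm$ permutes the tiles simply transitively. Each loop of $\Mt$ separates $\rs$, so the graph dual to the tiling is a tree.

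Fix a tile $R$, and let $X$ be the set of the $2g$ elements $x\in\Gm$ such that $xR$ is adjacent to $R$. We call them {\it letters}. Since the dual graph is a tree, $X$ consists of a free basis of $\Gm$ and its inverses. The boundary loops of $R$ are
\[ c_x=R\cap xR=x\,c_{x\iv}\qquad (x\in X).\]
Let $D_x$ be the closed disk bounded by $c_x$ on the side away from $R$. Every tile other than $R$ lies in one of these disks. Since $x$ maps the exterior of $D_{x\iv}$ onto the interior of $D_x$, the loop $c_x$ separates the two fixed points of $x$.

\subsection{Grafting}\label{grafting}
A multiloop $A$ on $\Og/\Gm$ is {\it admissible} if each of its loops has nontrivial holonomy. In this case let $\At\subset\Og$ be its preimage. A component $\apt$ of $\At$ is an open arc with infinite cyclic stabilizer $\langle\gm\rangle$, and it joins the two fixed points of $\gm$. Cutting $\rs\sm\Fix(\gm)$ open along $\apt$ gives an infinite band $H_{\apt}$ with two edges.

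Cut $\Og$ open along $\At$, and insert $H_{\apt}$ at each $\apt$, gluing the left bank of $\apt$ in either surface to its right bank in the other. The new surface has an action of $\Gm$ and an equivariant local homeomorphism to $\rs$. Its quotient by $\Gm$ is the {\it grafting} $\Gr_A(\Og/\Gm)$ (see \cite{Goldman}). Absorbing each band into a neighborhood of its arc identifies the new surface equivariantly with $\Og$. In this way markings of $\Og/\Gm$ correspond to markings of $\Gr_A(\Og/\Gm)$ with the same holonomy.

\subsection{Folding}
A {\it labeled graph} is a finite connected graph $G$ whose oriented edges are labeled by letters, so that reversing an edge inverts its label. Reading labels along closed paths at a base vertex defines a homomorphism $\pi_1(G)\to\Gm$.

\begin{lemma}\label{fold}
Let $G$ be a labeled graph with more than one vertex. Suppose that $\pi_1(G)$ has rank $g$ and maps onto $\Gm$. Then there are a letter $x$, a partition $X\sm\{x\}=X_1\sqcup X_2$ with $x\iv\in X_1$, and a partition $V_1\sqcup V_2$ of the vertices of $G$, such that
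\begin{itemize}
\item[(i)] every edge starting in $V_i$ has its label in $X_i\cup\{x\}$, for $i=1,2$;
\item[(ii)] some edge starting in $V_2$ has label $x$.
\end{itemize}
\end{lemma}

\begin{proof}
As long as two edges have the same initial vertex and the same label, identify them. Such a {\it fold} keeps the homomorphism to $\Gm$ surjective, so it cannot lower the rank below $g$. Hence the two edges have different terminal vertices, and the fold removes exactly one vertex.

When no fold is possible, reduced paths read reduced words. By surjectivity, each letter then labels an edge from the base vertex to itself. No other edge starts at that vertex, so the final graph has one vertex and $g$ edges.

The graph $G'$ just before the last fold therefore has two vertices $v_1$ and $v_2$. We may assume that the two edges to be folded start at $v_1$; they end at $v_1$ and $v_2$. Let $x\iv$ be their label. Every letter other than $x^{\pm1}$ labels exactly one oriented edge of $G'$. Let $X_i$ be the set of labels, other than $x$, of the edges starting at $v_i$. Let $V_i$ be the preimage of $v_i$ under the label-preserving surjection $G\to G'$. These sets satisfy (i) and (ii).
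\end{proof}

\section{Decomposition of the projective surface into holed spheres}\label{pullback}

Let $M$ be any cut system, with the notation of \S\ref{schottky}.

\begin{lemma}\label{finite}
Let $c$ be a loop of $\Mt$. Then every component of $f\iv(c)$ is a loop, and the number $n(c)$ of essential components is finite and nonzero.
\end{lemma}

\begin{proof}
Choose a compact set $K\subset\St$ with $\Gm K=\St$. There is a small $\epsilon>0$ such that each $p\in K$ has a neighborhood that $f$ maps homeomorphically onto the disk of radius $\epsilon$ about $f(p)$. Let $m$ be a component of $f\iv(c)$. If $\gm m$ meets $K$ for some $\gm$ with $\diam(\gm c)<\epsilon$, then $\gm m$ is a loop in such a neighborhood, so $m$ is an inessential loop. All remaining components lie in the union of the finitely many sets $\gm\iv K$ with $\diam(\gm c)\geq\epsilon$. As $f\iv(c)$ is a properly embedded $1$-manifold, these components are compact and finite in number.

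To see that $n(c)\neq0$, we may assume that $c=c_x$. Take a path in $\St$ from some point $p$ to $xp$ that avoids the discrete set $f\iv(\Fix(x))$. Its translates by the powers of $x$ form a bi-infinite path $\beta$, both of whose ends leave every compact set. The ends of $f\circ\beta$ tend to the two fixed points of $x$, which $c_x$ separates. So, after a small perturbation, $\beta$ crosses some component of $f\iv(c_x)$ an odd number of times. That component cannot bound a compact disk.
\end{proof}

Let $\Lt$ be the union of the essential components of $f\iv(c)$, over all loops $c$ of $\Mt$. The group $\Gm$ permutes the loops of $\Mt$ freely. Hence $\Lt$ is the preimage of a nonempty multiloop $L$ on $S$, called the {\it pullback} of $M$. The number of loops of $L$ is $\sum n(c)$, where $c$ runs over one lift of each loop of $M$.

A {\it piece} is the closure of a component of $\St\sm\Lt$. Each loop $\ell$ of $\Lt$ covers a loop of $\Mt$. Thin open collars on the two sides of $\ell$ are mapped by $f$ into the interiors of the two tiles adjacent along $f(\ell)$.

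\begin{lemma}\label{support}
In a piece $P$, the collars of all the boundary loops are mapped into the same tile.
\end{lemma}

\begin{proof}
Otherwise there are points $p,q$ in such collars and a loop $c$ of $\Mt$ that separates $f(p)$ from $f(q)$. A generic path from $p$ to $q$ in $P\sm\Lt$ crosses some component $m$ of $f\iv(c)$ an odd number of times. The loop $m$ is not in $\Lt$, so it bounds a disk, and this disk contains $p$ or $q$. Then the disk contains the whole collar of that point, together with its essential loop. This is impossible.
\end{proof}

We call this tile the {\it support} of $P$. Supports are equivariant, so each $\Gm$-orbit of pieces has exactly one member supported on $R$, and the stabilizer of a piece is trivial. Consequently the pieces supported on $R$ are copies of the compact surfaces obtained by cutting $S$ along $L$.

Let $G$ be the graph dual to $L$. Its vertices correspond to the pieces $P$ supported on $R$, and the edges starting at $P$ correspond to the boundary loops of $P$. Give an edge the label $x$ if its loop covers $c_x$. The piece on the other side of that loop is supported on $xR$, so the reversed edge has label $x\iv$. Exactly $n(c_x)$ oriented edges have label $x$.

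\begin{lemma}\label{rank}
The group $\pi_1(G)$ has rank $g$ and maps onto $\Gm$. Every piece has genus zero.
\end{lemma}

\begin{proof}
Suppose that a closed path on $S$ crosses $L$ with successive labels $x_1,\dots,x_k$. A lift of it that starts in a piece supported on $R$ ends in a piece supported on $x_1\cdots x_kR$. So its holonomy is $x_1\cdots x_k$. Since $\rho$ is onto, $\pi_1(G)$ maps onto $\Gm$, and its rank is at least $g$. On the other hand, by the additivity of the Euler characteristic, $g$ is the sum of this rank and the genera of the components of $S\sm L$.
\end{proof}

\section{Reduction to a single holed sphere}\label{reduction}

\begin{proposition}\label{onepiece}
Let $M$ be a cut system whose pullback $L$ has the least possible number of loops. Then $S\sm L$ is connected.
\end{proposition}

\begin{proof}
Suppose that $G$ has more than one vertex. By Lemma \ref{rank}, we can take $x$, $X_i$ and $V_i$ as in Lemma \ref{fold}. Choose a smooth loop $c'$ in $\Int R$ that separates the disks $D_y$ with $y\in X_1$ from the disks $D_y$ with $y\in X_2\cup\{x\}$. In $M$, replace the image of $c_x$ by the image of $c'$. The result $M'$ is again a cut system: the two parts of $R\sm c'$ contain $c_{x\iv}$ and $c_x$ respectively, and these loops are identified in $\Og/\Gm$. We will show that $n(c')<n(c_x)$, which contradicts the choice of $M$.

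Every component of $f\iv(c')$ lies in the interior of a piece $P$. Since $P$ is compact, $f|_P$ is a finite covering, possibly empty, over each component of $\rs\sm f(\partial P)$.

{\it Case 1.} Suppose that $P\in V_2$, or that $P$ is not supported on $R$. Then $f(\partial P)$ lies on one side of $c'$. In the first situation this follows from Lemma \ref{fold} (i). In the second it holds because the support of $P$ lies in a single disk $D_y$. Thus $f|_P$ is a covering over the closed disk on the other side of $c'$. Hence all components of $f\iv(c')$ in $P$ are inessential.

{\it Case 2.} Suppose that $P\in V_1$. Let $W\subset\rs$ be the closed annulus between $c'$ and $c_x$. By Lemma \ref{fold} (i), the only boundary loops of $P$ whose images meet $W$ are those that cover $c_x$, and their collars in $P$ are mapped into $W$. Therefore $P\cap f\iv(W)\to W$ is a finite covering. Its components are annuli, and they match the loops over $c'$ in $P$ with the loops over $c_x$ in $P$. Matched loops are isotopic. So the number of essential loops over $c'$ in $P$ equals the number of boundary loops of $P$ that cover $c_x$.

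It follows that $n(c')$ is the number of edges with label $x$ that start in $V_1$. By Lemma \ref{fold} (ii), this is less than $n(c_x)$.
\end{proof}

\section{A description of the holed sphere by grafting}\label{strips}

From now on $M$ is as in Proposition \ref{onepiece}, and $P$ is the unique piece supported on $R$. It is a fundamental domain for $\Gm$ in $\St$. By Lemma \ref{rank}, the graph $G$ has one vertex and $g$ edges, and each letter labels exactly one oriented edge. So $P$ is a sphere with $2g$ holes, bounded by loops
\[ \ell_x=x\,\ell_{x\iv}\qquad(x\in X),\]
where $\ell_x$ covers $c_x$ with some degree $d_x=d_{x\iv}\geq1$. Choose parametrizations
\[ c_x=\R/\Z,\qquad \ell_x=\R/d_x\Z \]
in which $f|_{\ell_x}$ is reduction modulo $1$, and such that the maps $x\colon c_{x\iv}\to c_x$ and $x\colon\ell_{x\iv}\to\ell_x$ preserve the parameters.

Cap each $\ell_x$ with a disk, and map this disk onto $D_x$ by a map modeled on $z\mapsto z^{d_x}$. As the collars of $\partial P$ are mapped into $R$, this extends $f|_P$ to a branched covering from a sphere onto $\rs$. Let $d$ be its degree. The Riemann--Hurwitz formula gives
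\begin{equation}\label{RH}
\sum_{x\in X}(d_x-1)=2(d-1).
\end{equation}
The preimage of $D_x$ consists of the cap and of $d-d_x$ disks in $\Int P$, each mapped homeomorphically onto $D_x$. Thus $E=P\cap f\iv(R)$ is a sphere with finitely many holes, and $f\colon E\to R$ is a connected covering of degree $d$.

\subsection{Lifting a star}\label{stars}
Fix $o\in\Int R$, let $\Phi\subset E$ be the fiber over $o$, and fix $\ot\in\Phi$. The group $\pi_1(R,o)$ acts transitively on $\Phi$.

A {\it star} is a union of arcs $t_x\subset R$ $(x\in X)$, called {\it legs}, such that $t_x$ runs from $o$ to $c_x$, meets $\partial R$ only at its end, and meets the other legs only at $o$. Let $w_x\in\pi_1(R,o)$ be the path that follows $t_x$, goes once around $c_x$ in the boundary orientation, and returns. The $w_x$ generate $\pi_1(R,o)$. We order the legs cyclically around $o$, in the direction for which the product of the $w_x$ is $1$. Put
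\[ Z_x=\{\,s\in\Phi \mid \text{the lift of $t_x$ that starts at $s$ ends on $\ell_x$}\,\}.\]
This set has $d_x\geq1$ elements. The element $w_x$ permutes it cyclically and fixes every other point of $\Phi$.

\begin{lemma}\label{star}
There is a star such that, for every $x\in X$, the lift of $t_x$ that starts at $\ot$ ends at the point $0$ of $\ell_x$.
\end{lemma}

\begin{proof}
Call the leg $t_x$ {\it good} if $\ot\in Z_x$, and {\it bad} otherwise. We allow homotopies of a leg to slide its end along $\partial R$. Then, for $w\in\pi_1(R,o)$, a leg homotopic to $w\,t_x$ is good if and only if $\ot\cdot w\in Z_x$.

Recall the Hurwitz move. If $t_y$ immediately precedes $t_x$, we can reroute $t_x$ around the other side of $t_y\cup D_y$. This gives a new star in which, up to homotopy, the ordered pair $(t_y,t_x)$ has become $(w_yt_x,\,t_y)$. A second move on this pair turns it into
\[ (w_yw_xw_y\iv t_y,\ w_yt_x)\simeq(w\,t_y,\ w\,t_x),\qquad\text{where } w=w_yw_x .\]
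The moves do not change the product $w$. So $2k$ moves turn $(t_y,t_x)$ into $(w^kt_y,w^kt_x)$, and they leave the other legs alone.

Take a star with the largest possible number of good legs, and suppose that some leg is bad. Then there are a good leg $t_x$ and a bad leg $t_y$ with $Z_x\cap Z_y\neq\emptyset$. Indeed, otherwise $\ot$ and the sets $Z_x$ of the good legs would together form a proper invariant subset of $\Phi$.

By Hurwitz moves, advance $t_y$ in the cyclic order until it immediately precedes $t_x$. This changes neither $t_y$ nor $t_x$, and it replaces each leg $t_z$ that is passed by $w_yt_z$. Since $w_y$ fixes $\ot$, good legs stay good.

Now $w=w_yw_x$ agrees with $w_x$ on $\Phi\sm Z_y$. Hence the sequence $\ot,\ \ot\cdot w,\ \ot\cdot w^2,\dots$ runs along the cycle $Z_x$ until it first enters $Z_y$. So $\ot\cdot w^k\in Z_x\cap Z_y$ for some $k$. After $2k$ moves on the pair $(t_y,t_x)$ both legs are good, which contradicts maximality.

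Thus all legs are good. Finally, slide the end of each $t_x$ around $c_x$, within a collar, until its lift ends at $0\in\ell_x$.
\end{proof}

Fix a star $T$ as in Lemma \ref{star}, and put $\Phi'=\Phi\sm\{\ot\}$.

\begin{lemma}\label{two}
Each $s\in\Phi'$ belongs to exactly two of the sets $Z_x$.
\end{lemma}

\begin{proof}
By transitivity, some $w_x$ moves $s$. As the product of the $w_x$ is $1$, at least two of them move $s$. So each of the $d-1$ points of $\Phi'$ lies in at least two of the sets $Z_x$. Each $Z_x$ contains exactly $d_x-1$ points of $\Phi'$, so \eqref{RH} forces equality.
\end{proof}

\subsection{Grafting strips}
For integers $0<k<d_x$, consider the intervals
\[ I_{x,k}=\Bigl[\,k-1+\frac{k}{d_x},\ k+\frac{k}{d_x}\,\Bigr]\subset\ell_x .\]
They are pairwise disjoint. The interval $I_{x,k}$ contains $k$, and $f$ identifies it with the loop $c_x$ cut at $k/d_x$. The rest of $\ell_x$ is mapped bijectively onto $c_x\sm\{k/d_x\mid 0<k<d_x\}$.

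Let $b$ be an arc properly embedded in $R$ that joins different loops $c_x$ and $c_y$. The {\it strip} of $b$ is the rectangle obtained by cutting the annulus $\rs\sm\Int(D_x\cup D_y)$ open along $b$. Its two {\it long sides} are copies of $b$, and its two {\it short sides} come from $c_x$ and $c_y$.

\begin{proposition}\label{bands}
There are disjoint properly embedded arcs $b_s\subset R$ and disjoint closed disks $B_s\subset P$, indexed by $s\in\Phi'$, with the following properties.
\begin{itemize}
\item[(i)] Each $b_s$ joins two different boundary loops of $R$. The ends of these arcs on $c_x$ are the points $k/d_x$ with $0<k<d_x$.
\item[(ii)] The map $f$ identifies $B_s$ with the strip of $b_s$, and $B_s\cap\partial P$ consists of the two short sides. If $b_s$ ends at $k/d_x\in c_x$, then the short side over $c_x$ is $I_{x,k}$.
\item[(iii)] The map $f$ restricts to a bijection $P\sm\bigcup B_s\to R\sm\bigcup b_s$.
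\end{itemize}
\end{proposition}

\begin{proof}
(i). For $s\in\Phi$, let $T_s\subset E$ be the lift of $T$ centered at $s$. These lifts are disjoint. Define $h$ on $T_{\ot}\cup\partial P$ by $h=f$ on $T_{\ot}$ and by $h(u)=u/d_x\in c_x$ for $u\in\ell_x$. This is a homeomorphism onto $T\cup\partial R$ that preserves the cyclic order of the legs and the boundary orientations. Cutting $P$ along $T_{\ot}$ gives a disk, and so does cutting $R$ along $T$. Hence $h$ extends to a homeomorphism $h\colon P\to R$.

For $s\in\Phi'$, exactly two legs of $T_s$ end on $\partial P$, by Lemma \ref{two}. They form an arc $a_s$ between two different boundary loops. The ends of the arcs $a_s$ on $\ell_x$ are the points $1,\dots,d_x-1$. So the arcs $b_s=h(a_s)$ satisfy (i). They are disjoint from one another and from $T$.

(ii). Suppose that $b_s$ joins $c_x$ and $c_y$. Then $s\notin Z_z$ for $z\neq x,y$. Cutting $R$ along $b_s$ gives a disk with holes, whose fundamental group is generated by the elements $w_z$ with $z\neq x,y$. These fix $s$, so the cut surface lifts to $E$, with $T$ going to $T_s$. For $z\neq x,y$, the loop $c_z$ lifts to a loop other than $\ell_z$, and therefore the lift extends over $D_z$. We obtain a lift to $P$ of the whole strip of $b_s$. Let $B_s$ be its image.

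If $b_s$ ends at $k/d_x\in c_x$, then $T_s$ contains the point $k$ of $\ell_x$. So the lifted short side over $c_x$ contains $k$, and it equals $I_{x,k}$. The two ends of $I_{x,k}$ are distinct, so the long sides go to distinct, hence disjoint, lifts of $b_s$. Off the long sides, the strip already maps injectively to $\rs\sm b_s$. Thus the lift is an embedding. The interior of the disk $B_s$ cannot meet $\partial P$, and the long sides meet $\partial P$ only at their ends. This proves (ii).

We check that the disks are disjoint. Their boundaries are disjoint, because the arcs $b_s$ are disjoint and so are the intervals $I_{x,k}$. Each boundary meets $\partial P$, so it cannot lie in the interior of another disk, and therefore it misses that disk altogether. The intersection of two of the disks is then open and closed in $P$, so it is empty.

(iii). We count preimages in $P$. A point of $R$ has $d$ of them. If the point is on no $b_s$, then each of the $d-1$ strips contains one preimage, and one is left over. If the point is on $b_s$, then $B_s$ contains two and every other strip contains one, so none is left over. A point of $\Int D_x$ has $d-d_x$ preimages in $P$. There are $(d-1)-(d_x-1)=d-d_x$ strips whose arcs do not end on $c_x$, and each of them contains one. So again none is left over.
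\end{proof}

\section{The proof of the main theorem}\label{proof}

\begin{theorem}\label{main}
Let $C$ be a projective structure on $S$ with holonomy $\rho$. Then $C=\Gr_A(\Og/\Gm)$ for some marking of $\Og/\Gm$ with holonomy $\rho$ and some admissible multiloop $A$.
\end{theorem}

\begin{proof}
Let $\At\subset\Og$ be the union of the $\Gm$-translates of the arcs $b_s$ of Proposition \ref{bands}. Let $\Bt\subset\St$ be the union of the $\Gm$-translates of the strips $B_s$. The side pairings preserve the parameters on $\partial R$ and $\partial P$. So, by Proposition \ref{bands} (i), the arcs match at their ends, and $\At$ is the preimage of a multiloop $A$ on $\Og/\Gm$. By (ii), two strips share a short side when their arcs share an end, and they are disjoint otherwise. Hence the components of $\Bt$ correspond equivariantly to those of $\At$.

Let $\apt$ be a component of $\At$. It enters and leaves each tile that it meets through different boundary loops. So it follows a path without backtracking in the tree dual to the tiling, and it is not a loop. Its stabilizer is therefore generated by a loxodromic element $\gm$. Thus $A$ is admissible.

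The loops of $\Mt$ that $\apt$ crosses form a nested bi-infinite sequence. This sequence is shifted by $\gm$, so its two ends converge to the fixed points of $\gm$. The annuli between consecutive loops therefore tile $\rs\sm\Fix(\gm)$. Cut open along $\apt$, they are exactly the strips of the arcs that make up $\apt$. So $f$ identifies the component of $\Bt$ that corresponds to $\apt$ with the band $H_{\apt}$ of \S\ref{grafting}.

By Proposition \ref{bands} (iii), $f$ maps $P\sm\Bt$ bijectively onto $R\sm\At$, and it takes $\ell_x\sm\Bt$ onto $c_x\sm\At$. The translates of this bijection fit together into a bijection $f\colon\St\sm\Bt\to\Og\sm\At$, which is a homeomorphism because $f$ is a local homeomorphism. For the same reason, each edge of the band $H_{\apt}$ is attached to the opposite bank of $\apt$ in $\Og\sm\At$, by the identity of $\apt$.

Thus $\St$, with its $\Gm$-action and its developing map $f$, is the surface constructed from $\Og$ and $\At$ in \S\ref{grafting}. Passing to the quotient gives $C=\Gr_A(\Og/\Gm)$. The resulting marking of $\Og/\Gm$ has holonomy $\rho$, because all the identifications are equivariant.
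\end{proof}

\end{document}
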